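\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bR}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\bA}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{{\underline\alpha}}
\newcommand{\ua}{{\overline\alpha}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
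\DeclareMathOperator{\diam}{diam}

\title[Factorization of anisotropic Dirichlet heat kernels]
{Factorization of Dirichlet heat kernels for anisotropic Markov processes: a geometric characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a symmetric Markov process on $\Rd$ that jumps only parallel to the coordinate axes, with intensity $\kappa(x,y)|x-y|^{-1}\phi(|x-y|)^{-1}$. Here $\phi$ has weak scaling of orders in $(0,2)$, and the coefficient $\kappa$ is measurable and lies between two positive constants. We determine the sets $D$ in which the Dirichlet heat kernel factorizes,
$$p_D(t,x,y)\asymp f(t,x)f(t,y)\,p(t,x,y).$$
For a bounded open set with the exterior corkscrew property, such as a Lipschitz set, this happens for every coefficient if and only if two conditions hold. First, one can pass between any two points of $\ol D$, within $\ol D$, by changing each coordinate once. Second, every boundary point has interior corkscrew points on its coordinate lines. The factor $f$ is then the survival probability. An upper bound of this form holds in every open set. It follows that factorization is not stable under bounded perturbations of the Dirichlet form: in a cube it holds for $\kappa\equiv1$ and fails for some other coefficient. We also obtain large time estimates and sharp Green function estimates.
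\end{abstract}
\maketitle

\section{Introduction}

The transition density $p(t,x,y)$ of a symmetric Markov process solves the heat equation for its generator. A basic feature of two-sided bounds for $p$ is that they survive when the coefficients of the Dirichlet form are multiplied by a measurable function lying between two positive constants. For diffusions this is Aronson's theorem \cite{Ar67}. For jump kernels comparable to isotropic ones, see \cite{CK08} and the references there.

\medskip
When the process is killed on leaving an open set $D$, one looks for estimates of its density $p_D$ in the factorized form
\begin{equation}\label{e:fact}
p_D(t,x,y)\asymp f(t,x)f(t,y)\,p(t,x,y),\qquad 0<t\le T,\quad x,y\in D.
\end{equation}
Chen, Kim and Song \cite{CKS10} proved \eqref{e:fact}, with an explicit $f$, for the fractional Laplacian in $C^{1,1}$ open sets. If the boundary or the coefficients are rough, the rate of decay is no longer explicit, and the natural factor is the survival probability. This was shown by Varopoulos \cite{Va03} for diffusions in Lipschitz domains, up to the constants in the Gaussian, and by Bogdan, Grzywny and Ryznar \cite{BGR10} for isotropic stable processes in all sets with the interior corkscrew property. See also \cite{GS11,CKSV20,SvW}. For isotropic L\'evy processes with a Gaussian component, Wang \cite{Wa} gave necessary and sufficient conditions for such estimates in Lipschitz sets. In these works the jump measure, if there is one, has a density.

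\medskip
Processes that jump only along the coordinate axes behave differently. The Harnack inequality fails for them \cite{BC10}. Their heat kernel in $\Rd$ is nevertheless stable under measurable perturbations \cite{Xu13,KKK22,KW22}. Their Dirichlet heat kernel was first studied by Chen, Hu and Zhao \cite{CHZ} for independent stable coordinates, and by Kim and Wang \cite{KW} for more general scale functions and H\"older continuous coefficients. Both papers prove \eqref{e:fact} in $C^{1,1}$ open sets under an additional geometric hypothesis, and examples in \cite{CHZ} show that some such hypothesis is needed. Recent results on the boundary behavior of solutions for singular kernels can be found in \cite{GR,KR}.

\medskip
These papers leave open which sets admit \eqref{e:fact}, and whether \eqref{e:fact} shares the stability of the estimates in $\Rd$. We answer both questions for the class of measurable coefficients, with no smoothness assumption on $D$.

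\medskip
Let $\phi:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing with $\phi(0)=0$. Assume that for some $0<\la\le\ua<2$ and $C_0\ge1$,
$$
{\bf (WS):}\qquad C_0^{-1}\Big(\frac{r'}{r}\Big)^{\la}\le\frac{\phi(r')}{\phi(r)}\le C_0\Big(\frac{r'}{r}\Big)^{\ua}\qquad\text{for }0<r\le r'.
$$
Put $\nu^1(r):=(r\phi(r))^{-1}$. Let $\bA$ be the union of the coordinate axes, and let $\nu$ be the measure on $\bA$ with density $\nu^1(|h|)$ on each axis. By a \emph{coefficient} we mean a symmetric Borel function $\kappa$ on $\Rd\times\Rd$ such that $\kappa_0^{-1}\le\kappa\le\kappa_0$ for some $\kappa_0\ge1$. It defines the Dirichlet form
$$
\cE(u,u):=\frac12\int_\Rd\int_\bA\big(u(x+h)-u(x)\big)^2\kappa(x,x+h)\,\nu(dh)\,dx,\qquad
\cF:=\{u\in L^2(\Rd):\cE(u,u)<\infty\}.
$$
By \cite[Theorem 1.1]{KW22}, this form is associated with a conservative Feller process $X$, which has a continuous transition density satisfying
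\begin{equation}\label{e:hke}
C_1^{-1}q(t,y-x)\le p(t,x,y)\le C_1q(t,y-x)\qquad\text{for }t>0,\ x,y\in\Rd,
\end{equation}
where
$$
q(t,x):=\prod_{i=1}^dq_1(t,x^i),\qquad q_1(t,a):=\frac1{\phi^{-1}(t)}\wedge t\,\nu^1(|a|).
$$
For $\kappa\equiv1$ this is a L\'evy process with independent coordinates, which we denote by $Z$.

For an open set $D$, let $\tau_D:=\inf\{t\ge0:X_t\notin D\}$ and $\delta_D(x):=\dist(x,D^c)$, and let $p_D$ be the transition density of $X$ killed at $\tau_D$. Our boundary factor is
\begin{equation}\label{e:Psi}
\Psi(t,x):=\frac{\E_x[\tau_D\wedge t]}{t}=\frac1t\int_0^t\Pp_x(\tau_D>s)\,ds .
\end{equation}
The upper bound requires nothing of $D$ or $\kappa$.

\begin{theorem}\label{t:upper}
There is a constant $C_2=C_2(d,\phi,\kappa_0,C_1)$ such that for every open set $D\subset\Rd$,
$$
p_D(t,x,y)\le C_2\Psi(t,x)\Psi(t,y)\,p(t,x,y)\qquad\text{for all }t>0,\ x,y\in D.
$$
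\end{theorem}

The lower bound involves two conditions on $D$. A \emph{staircase} from $x$ to $y$ is a sequence $\xi_0=x,\xi_1,\dots,\xi_d=y$ with $\xi_k=\xi_{k-1}+(y^{i_k}-x^{i_k})e_{i_k}$, where $(i_1,\dots,i_d)$ is a permutation of $(1,\dots,d)$.

\begin{itemize}
\item[$\bf(D_0)$:] Any two points of $\ol D$ are joined by a staircase with $\xi_0,\dots,\xi_d\in\ol D$.
\item[$\bf(A)$:] There are $R\in(0,\infty]$ and $\gamma\in(0,1)$ such that, for every $z\in\ol D$ and every finite $r\in(0,R]$, some $h\in\bA$ satisfies $|h|\le r$ and $\delta_D(z+h)\ge\gamma r$.
\end{itemize}
Condition $\bf(D_0)$ is purely qualitative. It follows from the hypothesis $\bf(D_\gamma)$ of \cite{KW}, called $\bf(H_\gamma)$ in \cite{CHZ}, which asks that $\delta_D(\xi_k)\ge\gamma(\delta_D(x)\wedge\delta_D(y))$. Condition $\bf(A)$ is the interior corkscrew condition, with the corkscrew point required to lie on a coordinate line through $z$. It suffices to check it for $z\in\partial D$, at the cost of halving $\gamma$.

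\begin{theorem}\label{t:lower}
Let $D$ be an open set satisfying $\bf(D_0)$ and $\bf(A)$. For every $T>0$ there is $C_3=C_3(d,\phi,\kappa_0,C_1,R,\gamma,T)>0$ such that for $0<t\le T$ and $x,y\in D$,
$$
p_D(t,x,y)\ge C_3\Psi(t,x)\Psi(t,y)\,p(t,x,y)\quad\text{and}\quad C_3\Psi(t,x)\le\Pp_x(\tau_D>t)\le\Psi(t,x).
$$
If $R=\infty$, these bounds hold for all $t>0$ with a single constant.
\end{theorem}

Our main result is that both conditions are necessary, whatever boundary factor one tries. We say that $p_D$ \emph{factorizes} if \eqref{e:fact} holds for some $T>0$ and some positive function $f$. For bounded $D$ we use the exterior corkscrew condition:
\begin{itemize}
\item[$\bf(E)$:] There is $\gamma_0\in(0,1)$ such that, for every $z\in\partial D$ and $0<r\le\diam(D)$, some point $a$ satisfies $|a-z|\le r$ and $\dist(a,D)\ge\gamma_0r$.
\end{itemize}
It holds for all bounded Lipschitz open sets, and it allows outward cusps and fractal boundaries.

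\begin{theorem}\label{t:main}
\begin{enumerate}[\rm(1)]
\item Let $D$ be any open set. If $p_D$ factorizes for at least one coefficient, then $D$ satisfies $\bf(D_0)$.
\item Let $D$ be a bounded open set satisfying $\bf(E)$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every coefficient, $p_D$ factorizes.
\item For every coefficient and every $T>0$,
$$
p_D(t,x,y)\asymp\Pp_x(\tau_D>t)\,\Pp_y(\tau_D>t)\,p(t,x,y)\qquad\text{for }0<t\le T,\ x,y\in D.
$$
\item $D$ satisfies $\bf(D_0)$ and $\bf(A)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In (a), the function $f$, the time $T$ and the constants may depend on the coefficient in any way. Condition (c) does not involve $\phi$.

\begin{corollary}\label{c:ex}
\begin{enumerate}[\rm(1)]
\item For a bounded $C^1$ open set, factorization for one coefficient, factorization for all coefficients, and $\bf(D_0)$ are equivalent.
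\item For a bounded convex open set $D$, the kernel $p_D$ factorizes for all coefficients if and only if $\bf(D_0)$ holds and $(z+\bA)\cap D\ne\emptyset$ for every $z\in\partial D$.
\item Let $d\ge2$ and let $D$ be the unit ball of the $\ell^p$ norm. If $1\le p<\infty$, then $p_D$ factorizes for all coefficients. If $p=\infty$, then $p_D$ factorizes for $\kappa\equiv1$, but not for all coefficients.
\end{enumerate}
\end{corollary}

Thus, unlike \eqref{e:hke}, factorization is not a stable property of the Dirichlet form. Among bounded sets with $\bf(E)$ in which it holds for some coefficient, it is stable exactly when $\bf(A)$ holds.

\medskip
Finally we treat large times and the Green function $G_D(x,y):=\int_0^\infty p_D(t,x,y)\,dt$. The bounds for $G_D$ match, and $x$ and $y$ may have coordinates in common; compare \cite[Theorem 1.3]{KW}.

\begin{theorem}\label{t:green}
Let $D$ be a bounded open set satisfying $\bf(D_0)$ and $\bf(A)$, and let $\kappa$ be any coefficient.
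\begin{enumerate}[\rm(1)]
\item Let $\lambda^D$ be the smallest Dirichlet eigenvalue of $\cE$ in $D$. For every $T>0$,
$$p_D(t,x,y)\asymp e^{-\lambda^Dt}\,\E_x[\tau_D]\,\E_y[\tau_D]\qquad\text{for }t\ge T,\ x,y\in D.$$
\item If $d\ge2$, then for all distinct $x,y\in D$,
$$G_D(x,y)\asymp\int_0^{\phi(|x-y|)}\Psi(t,x)\Psi(t,y)\,q(t,y-x)\,dt,$$
where the two sides may be infinite together.
\end{enumerate}
\end{theorem}

\begin{rem}
(i) Under the smoothness assumptions of \cite{KW}, one has $\Pp_x(\tau_D>t)\asymp1\wedge\sqrt{\phi(\delta_D(x))/t}$ for $t\le T$ by \cite[Lemmas 3.6 and 4.6]{KW}. So the explicit two-sided estimate of \cite{KW} holds if and only if $\bf(D_0)$ does.

(ii) Some thickness of $D^c$ is needed in Theorem \ref{t:main}(2). For $d\ge2$, removing a relatively closed countable set from a ball leaves $p_D$ unchanged and can destroy $\bf(A)$.

(iii) The cube shows that $\bf(A)$ is not necessary for an individual coefficient. We do not give matching bounds in sets where $\bf(D_0)$ or $\bf(A)$ fails.
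\end{rem}

The proofs in \cite{CHZ,KW} apply the generator to explicit barriers, which is not possible here. For Theorem \ref{t:upper} we use instead a comparison of exit probabilities with mean exit times, due in this generality to Cao and Chen \cite{CC}. For Theorem \ref{t:lower}, the process leaves the boundary in one jump, as in \cite{Bo97,SW99,BGR10}, and then follows a staircase, as in \cite{CHZ,KW}. A small translation of the staircase makes $\bf(D_0)$ quantitative.

The hardest step is the necessity of $\bf(A)$. We construct a coefficient whose sizes $1,K,\dots,K^{2d}$ are arranged so that, in spite of symmetry, the process is driven out of $D$ from every point. Near a point where $\bf(A)$ fails, reaching the interior then costs almost as much as two long jumps. We use this coefficient near that point only and take $\kappa=1$ elsewhere. A long jump to a distant part of $\ol D$ where $\bf(A)$ holds then contributes more than \eqref{e:fact} allows. Hence $\bf(A)$ propagates along coordinate lines, and $\bf(D_0)$ spreads it over $\ol D$. That measurable coefficients can change decay exponents is classical for second order equations; see \cite{PS72}.

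\medskip
Section \ref{s:exit} contains the estimates on exit times and exit distributions. Theorems \ref{t:upper} and \ref{t:lower} are proved in Sections \ref{s:upper} and \ref{s:lower}. Section \ref{s:nec} is devoted to Theorem \ref{t:main} and Corollary \ref{c:ex}, and Section \ref{s:green} to Theorem \ref{t:green}.

\medskip
{\bf Notations.}
Balls $B(x,r)$ are open, and $|\cdot|$ also denotes Lebesgue measure. We write $J(x,dy):=\kappa(x,y)\nu(dy-x)$ for the jump kernel. The letters $c,c_1,c_2,\dots$ are positive constants. Their numbering restarts in each proof, and $c$ may change from line to line. Unless we say otherwise, they depend on $d,\phi,\kappa_0,C_1$ and on the parameters of the statement at hand. The relation $g\asymp g'$ means $c^{-1}g\le g'\le cg$.

\section{Exit times and exit distributions for $X$}\label{s:exit}

In this section we collect some consequences of \eqref{e:hke}, and then compare exit probabilities with the function $\Psi$.

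By {\bf(WS)},
\begin{equation}\label{e:nu}
\nu(\{|h|>r\})\asymp\frac1{\phi(r)}\qquad\text{and}\qquad\int_\bA\Big(1\wedge\frac{|h|^2}{r^2}\Big)\nu(dh)\le\frac c{\phi(r)}.
\end{equation}
Since $q_1(t,a)=t\nu^1(|a|\vee\phi^{-1}(t))$, we also have
\begin{equation}\label{e:q1}
\int_\bR q_1(t,a)\,da\le c,\qquad\int_{|a|>r}q_1(t,a)\,da\le\frac{ct}{\phi(r)},
\end{equation}
and, for each $b\ge1$,
\begin{equation}\label{e:q2}
q(s,x+u)\asymp q(t,x)\qquad\text{if }t/b\le s\le bt\text{ and }|u|\le b\phi^{-1}(t).
\end{equation}
The L\'evy system formula (see \cite[Appendix A]{CK08}) states that, for a stopping time $S$ and a Borel function $F\ge0$ vanishing on the diagonal,
\begin{equation}\label{e:LS}
\E_x\Big[\sum_{s\le S}F(X_{s-},X_s)\Big]=\E_x\Big[\int_0^S\int_\Rd F(X_s,w)\,J(X_s,dw)\,ds\Big].
\end{equation}

The process $X$ is Feller and strong Feller. Hence, for any open set $U$, the killed semigroup $P^U_t$ maps bounded functions to functions continuous in $U$ \cite{Ch86}. Let $k_t(x,\cdot)\le p(t,x,\cdot)$ be a density of $P_t^U(x,\cdot)$. We always use the version $p_U(t,x,y):=\int k_{t/2}(x,u)k_{t/2}(y,u)\,du$. It is symmetric, bounded by $p$, and continuous in each space variable, and it satisfies the semigroup identity everywhere in $U$.

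\begin{lemma}\label{l:basic}
Let $z\in\Rd$, $r>0$ and $B=B(z,r)$.
\begin{enumerate}[\rm(1)]
\item $\Pp_z(\tau_B\le t)\le ct/\phi(r)$ for $t>0$. In particular, $\E_z[\tau_B\wedge\phi(r)]\ge c\phi(r)$.
\item $\E_x[\tau_B]\le c\phi(r)$ for all $x$.
\item There is $\zeta\in(0,1/4]$, independent of $z$ and $r$, such that for every $b\ge1$,
$$p_B(t,x,y)\ge c(b)\,r^{-d}\qquad\text{for }x,y\in B(z,\zeta r),\quad\phi(r)\le t\le b\phi(r).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{e:hke} and \eqref{e:q1}, $\Pp_w(|X_s-w|\ge r/2)\le ct/\phi(r)$ for all $w$ and $s\le t$. If $\tau_B\le t$, then $|X_t-z|\ge r/2$ or $|X_t-X_{\tau_B}|\ge r/2$. Now use the strong Markov property.

(2) At most one jump longer than $2r$ occurs in $[0,\tau_B]$. Apply \eqref{e:LS} and \eqref{e:nu}.

(3) We argue as in \cite[Proposition 4.1]{KW}. Let $t_0=\phi(\zeta r)$, $t\in[t_0,2t_0]$ and $x,y\in B(z,\zeta r)$. Stopping at $\tau_B\wedge(t/2)$, first from $x$ and then, by symmetry, from $y$, gives
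$$
p(t,x,y)\le p_B(t,x,y)+2\sup\big\{p(s,u,w):\ t/2\le s\le t,\ u\in\{x,y\},\ w\notin B\big\}.
$$
Some coordinate of $w-u$ has modulus at least $r/(2\sqrt d)$. So the supremum is at most $c_1(\zeta r)^{1-d}t_0\nu^1(r)\le c_1\zeta(\zeta r)^{-d}$, while $p(t,x,y)\ge c_2(\zeta r)^{-d}$. Here $c_1,c_2$ do not depend on $\zeta$. Fix $\zeta$ with $4c_1\zeta\le c_2$. Then $p_B(t,x,y)\ge c_2(\zeta r)^{-d}/2$. Any $t\in[\phi(r),b\phi(r)]$ is a sum of a bounded number of times in $[t_0,2t_0]$, so the claim follows from the semigroup property.
\end{proof}

The next lemma is a case of \cite[Proposition 3.1]{CC}. We include a short proof.

\begin{lemma}\label{l:exit}
Let $D$ be open, $x\in D$, $r>0$ and $U=D\cap B(x,r)$. Then
$$\Pp_x(X_{\tau_U}\in D)\le c\,\E_x[\tau_U]/\phi(r),$$
where $c$ does not depend on $D$, $x$ or $r$.
\end{lemma}

\begin{proof}
Put $B_k=B(x,2^{-k}r)$. For a large constant $M$, let
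$$w(y):=\Pp_y(X_{\tau_U}\notin B_0)-M\,\E_y[\tau_U]/\phi(r),\qquad y\in\Rd.$$
Then $w\le1$ everywhere and $w=0$ on $B_0\setminus U$. We show by induction that $w\le8^{-k}$ on $B_k$. This gives $w(x)\le0$, which proves the lemma.

Assume the bound for all $j\le k$, and let $y\in U\cap B_{k+1}$. Set
$$V=B(y,2^{-k-2}r),\qquad t=2\cdot8^{-k}\phi(r)/M,\qquad S=\tau_U\wedge\tau_V\wedge t.$$
For $j\le k$ we have $\dist(V,B_j^c)\ge2^{-j-2}r$. Hence for $z\in V$, by \eqref{e:nu} and {\bf(WS)},
$$
\int_{B_k^c}w^+(u)\,J(z,du)\le\sum_{j=0}^k8^{1-j}J(z,B_j^c)\le\frac c{\phi(r)}\sum_{j=0}^k8^{1-j}4^j\le\frac{c_1}{\phi(r)}.
$$
If $M\ge2c_1$, the strong Markov property and \eqref{e:LS} give
$$
w(y)=\E_y\Big[w(X_S)-\frac{MS}{\phi(r)}\Big]\le\E_y\Big[w(X_S)\1_{B_k}(X_S)-\frac{MS}{2\phi(r)}\Big].
$$
The last integrand is at most $8^{-k}$, and it is nonpositive if $S=t$ or $S=\tau_U$. So $w(y)\le8^{-k}\Pp_y(\tau_V\le t)$. By Lemma \ref{l:basic}(1), $\Pp_y(\tau_V\le t)\le c4^kt/\phi(r)\le c_2/M$. Taking $M\ge8c_2$ completes the induction.
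\end{proof}

By \eqref{e:Psi}, $\Psi(t,x)$ is nonincreasing in $t$, while $t\Psi(t,x)$ is nondecreasing. Thus $\Psi(s,x)\asymp\Psi(t,x)$ if $s\asymp t$. Also $\Pp_x(\tau_D>t)\le\Psi(t,x)$.

\begin{lemma}\label{l:Psi}
In the setting of Lemma \ref{l:exit}, let $b\ge1$ and $\phi(r)/b\le t\le b\phi(r)$. Then
$$\E_x[\tau_U]\asymp\E_x[\tau_U\wedge t]\asymp t\,\Psi(t,x).$$
\end{lemma}

\begin{proof}
By the Markov property and Lemma \ref{l:basic}(2),
$$\E_x[\tau_U]\le\E_x[\tau_U\wedge t]+c\phi(r)\Pp_x(\tau_U>t)\le c\,\E_x[\tau_U\wedge t]\le c\,t\Psi(t,x).$$
Conversely, $t\Psi(t,x)\le\E_x[\tau_U]+t\,\Pp_x(X_{\tau_U}\in D)\le c\,\E_x[\tau_U]$ by Lemma \ref{l:exit}.
\end{proof}

\section{The upper bound in arbitrary open sets}\label{s:upper}

We first extract the boundary factor at one endpoint. The other one then comes from symmetry.

\begin{proposition}\label{p:upper}
For every open set $D$, $t>0$ and $x,y\in D$, we have $p_D(t,x,y)\le c\,\Psi(t,x)\,p(t,x,y)$.
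\end{proposition}

\begin{proof}
Let $r=\phi^{-1}(t)$. The function $q_1(t,\cdot)$ has bounded integral, decreases in $|a|$, and satisfies $q_1(t,a/2)\le cq_1(t,a)$. Hence $q_1(t,\cdot)*q_1(t,\cdot)\le cq_1(t,\cdot)$. Since $t\nu^1(|a|)=q_1(t,a)$ for $|a|>r$, it follows that
\begin{equation}\label{e:q3}
\int_{|h|>r}q(t,u-h)\,\nu(dh)\le c\,t^{-1}q(t,u)\qquad\text{for }u\in\Rd.
\end{equation}

Let $U=D\cap B(x,r)$ and $S=\tau_U\wedge(t/2)$. By the strong Markov property, continuity in $y$, \eqref{e:hke} and \eqref{e:q2},
$$p_D(t,x,y)\le\E_x[p(t-S,X_S,y);\,X_S\in D]\le c\,\E_x[q(t,y-X_S);\,X_S\in D].$$
Lemma \ref{l:exit} gives
$$\Pp_x(X_S\in D)\le\Pp_x(\tau_U>t/2)+\Pp_x(X_{\tau_U}\in D)\le c\,t^{-1}\E_x[\tau_U].$$
So by \eqref{e:q2}, the event $\{|X_S-x|\le2r\}$ contributes at most $ct^{-1}\E_x[\tau_U]\,q(t,y-x)$. On the complementary event the process makes a jump longer than $r$ at time $S$. By \eqref{e:LS}, \eqref{e:q3} and \eqref{e:q2}, this event contributes at most
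$$c\,\E_x[S]\sup_{z\in B(x,r)}\int_{|h|>r}q(t,y-z-h)\,\nu(dh)\le c\,t^{-1}\E_x[\tau_U]\,q(t,y-x).$$
Lemma \ref{l:Psi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Apply Proposition \ref{p:upper} to both factors in
$$p_D(t,x,y)=\int_Dp_D(t/2,x,z)\,p_D(t/2,y,z)\,dz,$$
and use $\Psi(t/2,\cdot)\le2\Psi(t,\cdot)$ and the semigroup property of $p$.
\end{proof}

\section{The Dirichlet lower bound}\label{s:lower}

In Subsection \ref{ss:prelim} we estimate the cost of one step of a staircase, and we show how to move a staircase away from $\partial D$. Subsection \ref{ss:lower} adds the boundary factor and proves Theorem \ref{t:lower}. Throughout, $\zeta$ is the constant of Lemma \ref{l:basic}(3).

\subsection{Preliminary lower bounds}\label{ss:prelim}

\begin{lemma}\label{l:jump}
Let $V\subset D$ be open, $B(a,\rho)\subset D$ and $2\phi(\rho)\le t\le b\phi(\rho)$. Then for $x\in V$ and $w\in B(a,\zeta\rho)$,
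$$p_D(t,x,w)\ge c(b)\,\rho^{-d}\,\E_x[\tau_V\wedge\phi(\rho)]\,\inf_{z\in V}J\big(z,B(a,\zeta\rho)\setminus V\big).$$
\end{lemma}

\begin{proof}
By the strong Markov property at $\tau_V$ and Lemma \ref{l:basic}(3),
$$p_D(t,x,w)\ge c(b)\rho^{-d}\,\Pp_x\big(\tau_V\le\phi(\rho),\ X_{\tau_V}\in B(a,\zeta\rho)\big).$$
Bound this probability from below by \eqref{e:LS} with $S=\tau_V\wedge\phi(\rho)$.
\end{proof}

\begin{lemma}\label{l:edge}
Let $\xi'=\xi+le_i$, and suppose that $B(\xi,\rho)\cup B(\xi',\rho)\subset D$. If $2\phi(\rho)\le t\le b\phi(\rho)$, then
$$p_D(t,z,w)\ge c(b)\,\rho^{1-d}q_1(\phi(\rho),l)\qquad\text{for }z\in B(\xi,\zeta\rho/8),\ w\in B(\xi',\zeta\rho/8).$$
\end{lemma}

\begin{proof}
If $|l|\le\zeta\rho/2$, apply Lemma \ref{l:basic}(3) in $B(\xi',\rho)$. Otherwise let $V=B(\xi,\zeta\rho/4)$. A jump from $V$ in the direction of $le_i$, of length between $|l|$ and $|l|+\zeta\rho/4$, lands in $B(\xi',\zeta\rho)\setminus V$. These jumps have total rate at least $c\rho\,\nu^1(|l|)$. Also $\E_z[\tau_V\wedge\phi(\rho)]\ge c\phi(\rho)$ by Lemma \ref{l:basic}(1). Now apply Lemma \ref{l:jump}.
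\end{proof}

The hypothesis of the next lemma follows from either $\bf(A)$ or $\bf(E)$.

\begin{lemma}\label{l:porous}
Let $\gamma\in(0,1)$. Suppose that for every $z\in\partial D$ and $r\le R$ there is a point $a$ with $|a-z|\le r$ and $\dist(a,\partial D)\ge\gamma r$. Let $v_1,\dots,v_n\in\Rd$, $r\le R$ and $\rho=(\gamma/4)^nr$. Then there is $u$ such that $B(u,\rho)\subset B(0,r)$ and
$$B(v_j+u,\rho)\cap\partial D=\emptyset\qquad\text{for }j=1,\dots,n.$$
\end{lemma}

\begin{proof}
Every ball $B(v,s)$ with $s\le R$ contains a ball of radius $\gamma s/4$ that misses $\partial D$. This is clear if $B(v,s/4)$ misses $\partial D$. Otherwise use the hypothesis, with radius $s/4$, at a point of $\partial D\cap B(v,s/4)$. Starting from $B(0,r)$, we can therefore choose $n$ nested balls such that the $j$-th has radius $(\gamma/4)^jr$ and misses $\partial D-v_j$. Let $u$ be the center of the last one.
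\end{proof}

\subsection{The lower bound}\label{ss:lower}

Fix $R$, and let $F_\gamma$ be the set of $z\in\ol D$ at which the requirement in $\bf(A)$ holds for all $r$. This set is closed, and $\bf(A)$ says that $F_\gamma=\ol D$.

Let $z\in F_\gamma$, $r\le R$ and $\gamma_1:=\gamma/8$. If the vector $h$ in $\bf(A)$ is shorter than $\gamma r/4$, we extend it to that length along its axis. This gives a point $A_r(z)\in z+\bA$ with
\begin{equation}\label{e:Ar}
2\gamma_1r\le|A_r(z)-z|\le r\qquad\text{and}\qquad B(A_r(z),\gamma_1r)\subset D.
\end{equation}
Consider the jumps in the direction of $A_r(z)-z$ that are shorter than this vector by less than $\eps r$. They show that, for $0<\eps\le\gamma_1$,
\begin{equation}\label{e:rate}
J\big(y,B(A_r(z),2\eps r)\big)\ge\frac{\eps}{\kappa_0\phi(r)}\qquad\text{for all }y\in B(z,\eps r).
\end{equation}

\begin{lemma}\label{l:entrance}
Let $x\in D\cap F_\gamma$, $r\le R$ and $2\phi(r)\le t\le b\phi(r)$. Then
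$$p_D(t,x,w)\ge c(b,\gamma)\,\Psi(t,x)\,r^{-d}\qquad\text{for }w\in B(A_r(x),\zeta\gamma_1r).$$
\end{lemma}

\begin{proof}
Use Lemma \ref{l:jump} with $a=A_r(x)$, $\rho=\gamma_1r$ and $V=D\cap B(x,\zeta\rho/2)$. By \eqref{e:Ar}, $V$ is disjoint from $B(a,\zeta\rho)$. So by \eqref{e:rate}, the infimum in that lemma is at least $c/\phi(r)$. By Lemma \ref{l:Psi}, $\E_x[\tau_V\wedge\phi(\rho)]\ge c\phi(r)\Psi(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $s=t/(d+2)$ and $r=R\wedge\phi^{-1}(s/2)$. Then $2\phi(r)\le s\le t\le b\phi(r)$, where $b=2(d+2)\vee(T/\phi(R))$. If $R=\infty$, we may take $b=2(d+2)$ for all $t$. Integrating the bound of Lemma \ref{l:entrance} in $w$ gives $\Pp_x(\tau_D>t)\ge c\Psi(t,x)$.

Consider the $2^d$ points each of whose coordinates equals the corresponding coordinate of $A_r(x)$ or of $A_r(y)$. Apply Lemma \ref{l:porous} to them, with radius $\zeta\gamma_1r$. We obtain $u$ and $\rho\asymp r$ such that the points $x'=A_r(x)+u$ and $y'=A_r(y)+u$ satisfy
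$$B(x',\rho)\subset B(A_r(x),\zeta\gamma_1r),\qquad B(y',\rho)\subset B(A_r(y),\zeta\gamma_1r),$$
and every point of every staircase from $x'$ to $y'$ is at distance at least $\rho$ from $\partial D$. By $\bf(D_0)$, one such staircase $\xi_0,\dots,\xi_d$ lies in $\ol D$. Hence $B(\xi_k,\rho)\subset D$ for all $k$.

Let $B_k=B(\xi_k,\zeta\rho/8)$. By the semigroup property and Lemmas \ref{l:edge} and \ref{l:entrance},
\begin{align*}
p_D(t,x,y)&\ge\int_{B_0\times\dots\times B_d}p_D(s,x,z_0)\prod_{k=1}^dp_D(s,z_{k-1},z_k)\;p_D(s,y,z_d)\,dz_0\cdots dz_d\\
&\ge c\,\Psi(s,x)\Psi(s,y)\,\rho^{d(d+1)-2d+d(1-d)}\,q(\phi(\rho),y'-x').
\end{align*}
The exponent of $\rho$ is zero, and $|(y'-x')-(y-x)|\le2r$. The theorem now follows from \eqref{e:q2} and \eqref{e:hke}.
\end{proof}

\section{Necessity of the geometric conditions}\label{s:nec}

Subsection \ref{ss:one} draws two consequences from factorization for a single coefficient: condition $\bf(D_0)$ and the ordinary interior corkscrew condition. In Subsection \ref{ss:coef} we construct a coefficient with strong killing. We use it in Subsection \ref{ss:A} to prove $\bf(A)$.

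\subsection{Factorization for one coefficient}\label{ss:one}

Suppose that \eqref{e:fact} holds. Taking $y=x$ gives $f(t,x)^2\asymp\phi^{-1}(t)^dp_D(t,x,x)$. By the semigroup property, $p_D(t,x,x)\le c\phi^{-1}(t)^{-d}\Pp_x(\tau_D>t/3)^2$. Together with Lemma \ref{l:basic}(3), this shows that for $t\le T$ and $a\in(0,1]$,
\begin{align}
f(t,x)&\le c\,\Pp_x(\tau_D>t/3)\le c&&\text{for all }x\in D,\label{e:fup}\\
f(t,x)&\ge c(a)&&\text{if }\delta_D(x)\ge a\phi^{-1}(t).\label{e:flow}
\end{align}

The next proposition is a general form of the mechanism behind the examples in \cite{CHZ}.

\begin{proposition}\label{p:stair}
Let $D$ be open, and let $x,y\in D$ satisfy $x^i\ne y^i$ for all $i$. If no staircase from $x$ to $y$ lies in $\ol D$, then $p_D(t,x,y)/p(t,x,y)\to0$ as $t\downarrow0$.
\end{proposition}

\begin{proof}
Constants here may depend on $x$, $y$ and $D$. Call $v$ a corner if $v^i\in\{x^i,y^i\}$ for all $i$. Choose $\eps>0$ so that $|x^i-y^i|>5\eps$ for all $i$, and so that every corner outside $\ol D$ has $\ell^\infty$-distance more than $2\eps$ from $D$.

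Fix $n\ge2$. Let $Y_j$, $0\le j\le n$, be the position at time $jt/n$ of the bridge of $X$ from $x$ to $y$. That is, $Y_0=x$, $Y_n=y$, and the joint density of the other points is $p(t,x,y)^{-1}\prod_jp(t/n,y_{j-1},y_j)$. By the semigroup property,
$$p_D(t,x,y)\le p(t,x,y)\,\Pp(Y_j\in D\text{ for all }j).$$

For $1\le j\le n$ consider the three increments $Y_{j-1}-x$, $Y_j-Y_{j-1}$ and $y-Y_j$. Call a coordinate of an increment long if its modulus exceeds $\eps$. In each coordinate, at least one of the three increments is long. Call $j$ regular if in each coordinate exactly one of them is long, and the middle increment has at most one long coordinate.

Suppose that all $j$ are regular. Then each $Y_j$ is within $\ell^\infty$-distance $2\eps$ of a unique corner $v_j$, and $v_j$ arises from $v_{j-1}$ by changing at most one coordinate, from $x^i$ to $y^i$. So the distinct corners $v_j$ form a staircase, and therefore some $Y_j$ lies outside $D$.

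It remains to bound the probability that a given $j$ is not regular. For small $t$ we have $p(t,x,y)\ge ct^d$. By \eqref{e:hke}, the law of the three increments is thus at most $ct^{-d}$ times a product over $i$ of the measures
$$q_1(s_1,a_1)\,q_1(s_2,a_2)\,q_1(s_3,a_3)\quad\text{on }\{a_1+a_2+a_3=y^i-x^i\}.$$
Here $s_2=t/n$, $s_1+s_2+s_3=t$, and $q_1(0,\cdot)$ is read as the point mass at $0$. We bound a long factor by $q_1(s_k,a_k)\le cs_k$ and integrate the other two by \eqref{e:q1}. So each of these measures has total mass at most $ct$. It gives mass at most $ct/n$ to the event that $a_2$ is long, and at most $ct^2$ to the event that two of the $a_k$ are long. Hence $j$ fails to be regular with probability at most $c(t+n^{-2})$, and
$$p_D(t,x,y)/p(t,x,y)\le c(nt+n^{-1}),$$
with $c$ independent of $n$ and $t$. Let $t\downarrow0$, and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
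By \eqref{e:fact} and \eqref{e:flow}, $\liminf_{t\downarrow0}p_D(t,x,y)/p(t,x,y)>0$ for all $x,y\in D$. By Proposition \ref{p:stair}, the pairs joined by a staircase in $\ol D$ are therefore dense in $\ol D\times\ol D$. They form a closed set, because there are finitely many permutations.
\end{proof}

From now until the proof of Theorem \ref{t:main}(2) is complete, $D$ is a nonempty bounded open set satisfying $\bf(E)$, and $R:=\diam(D)$. We fix a closed cube $Q\subset D$, with edges parallel to the axes and of length $l$, such that $\dist(Q,D^c)\ge l$. Note that
\begin{equation}\label{e:far}
q_1(\phi(\rho),a)\ge\nu^1(R)\,\phi(\rho)\qquad\text{for }\rho\le R,\ |a|\le R.
\end{equation}

\begin{lemma}\label{l:cork}
If $p_D$ factorizes for one coefficient, then there is $\gamma_*\in(0,1)$ with the following property. For every $z\in\ol D$ and $r\le R$, some point $x$ satisfies $|x-z|\le r$ and $\delta_D(x)\ge\gamma_*r$.
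\end{lemma}

\begin{proof}
We claim that there are $\Lambda\ge1$ and $\rho_0>0$ such that, whenever $0<\delta_D(x)\le\rho_0$, some $x'\in B(x,\Lambda\delta_D(x))$ has $\delta_D(x')>2\delta_D(x)$.

Let $\rho=\delta_D(x)\le\rho_0$, $s=\phi(\rho)$ and $t=3ms$, where the integer $m$ is chosen below. Given $m$, take $\rho_0\le l$ so small that $t\le T$ and $\Pp_y(\tau_{B(y,l/8)}>t)\ge1/2$ for all $y$. The points $y\in Q$ with $|y^i-x^i|\ge l/4$ for all $i$ form a set of measure at least $(l/2)^d$. For these $y$ we have $p_D(s,x,y)\ge cs^d$, by \eqref{e:fact}, \eqref{e:flow} and \eqref{e:far}. Therefore
$$
cs^d\le\Pp_x\big(\tau_D>t,\ |X_t^i-x^i|>l/8\text{ for all }i\big)\le c'f(t,x)\,t^d,
$$
where the second inequality uses \eqref{e:fact}, \eqref{e:fup} and \eqref{e:q1}. By \eqref{e:fup} again, $\Pp_x(\tau_D>ms)\ge c_1m^{-d}$.

Suppose now that $\delta_D\le2\rho$ on $B(x,\Lambda\rho)$. By $\bf(E)$ and \eqref{e:hke}, $\Pp_y(X_s\notin D)\ge c_2$ for all $y\in D\cap B(x,\Lambda\rho)$. The Markov property and Lemma \ref{l:basic}(1) then give
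$$c_1m^{-d}\le\Pp_x(\tau_D>ms)\le(1-c_2)^m+c_3m\Lambda^{-\la}.$$
The constants do not depend on $m$ or $\Lambda$. So this is false if we choose first $m$ and then $\Lambda$ large, and the claim follows.

Let $z\in\ol D$ and $r\le\rho_0$. Start at any point of $D\cap B(z,r/2)$, and apply the claim repeatedly until $\delta_D$ exceeds $r/(4\Lambda)$. Since $\delta_D$ at least doubles at each step, the total displacement is at most $r/2$. This proves the lemma for $r\le\rho_0$. Decreasing $\gamma_*$ gives it for all $r\le R$.
\end{proof}

\subsection{A coefficient with strong killing}\label{ss:coef}

From a given point of $D$ there may be no direct jump to $D^c$. We therefore grade the points by the number of jumps needed to leave $D$. Let $n:=2d$.

\begin{lemma}\label{l:level}
There are $\theta\in(0,1/4)$ and a Borel function $\ell:\Rd\to\{0,1,\dots,n\}$, vanishing exactly on $D^c$, with the following property. For every $x\in D$, writing $\delta=\delta_D(x)$, there is $h_x\in\bA$ with $\theta\delta\le|h_x|\le\delta/\theta$ such that every $w\in B(x+h_x,\theta\delta)$ satisfies
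$$\ell(w)<\ell(x),\qquad\text{and either }w\notin D\text{ or }\delta_D(w)\ge\theta\delta.$$
\end{lemma}

\begin{proof}
For $k\ge1$, a $(\vartheta,k)$-route from $x\in D$ is a sequence $x_0=x,x_1,\dots,x_k$ such that
$$x_j-x_{j-1}\in\bA,\quad|x_j-x_{j-1}|\le\delta/\vartheta,\quad\delta_D(x_{j-1})\ge\vartheta\delta\quad(1\le j\le k),\qquad\dist(x_k,D)\ge\vartheta\delta.$$
Steps of length zero are allowed.

We first find $\theta_n\in(0,1/2]$ such that every $x\in D$ has a $(\theta_n,n)$-route. By $\bf(E)$ there is $a$ with $|a-x|\le2\delta$ and $\dist(a,D)\ge\gamma_0\delta$. Take any staircase $\xi_0,\dots,\xi_d$ from $x$ to $a$. By Lemma \ref{l:porous}, there is $u$ with $|u|<\gamma_0\delta/2$ such that all the points $\xi_k+u$ are at distance at least $c\delta$ from $\partial D$. Go from $x$ to $x+u$ by a staircase, which stays in $B(x,\delta/2)$. Then follow the points $\xi_k+u$ up to the first one outside $D$; there is one, since $a+u\notin D$. Adding steps of length zero at the start gives the required route.

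Define $\theta_{k-1}:=\theta_k^2/4$ for $k=n,\dots,2$. For $x\in D$, let $\ell(x)$ be the least $k$ such that $x$ has a $(\theta_k,k)$-route, and put $\ell=0$ on $D^c$. By compactness, the points having such a route form a relatively closed subset of $D$. So $\ell$ is Borel.

Let $k=\ell(x)$, let $x_0,\dots,x_k$ be a $(\theta_k,k)$-route from $x$, and let $w\in B(x_1,\theta_k\delta/2)$. If $k=1$, then $w\notin D$. If $k\ge2$, then $\theta_k\delta/2\le\delta_D(w)\le2\delta/\theta_k$. In that case the points $x_j+w-x_1$, $1\le j\le k$, form a $(\theta_{k-1},k-1)$-route from $w$. Indeed, its steps are at most $\delta/\theta_k\le\delta_D(w)/\theta_{k-1}$, and the required distances are at least $\theta_k\delta/2\ge\theta_{k-1}\delta_D(w)$. In both cases $\ell(w)<k$. In particular $x\notin B(x_1,\theta_k\delta/2)$. So $h_x=x_1-x$ and $\theta=\theta_1/2$ have the stated properties.
\end{proof}

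\begin{proposition}\label{p:kill}
Let $0<\beta<\la$. There are a coefficient $\kappa_*$ and constants $L,C\ge1$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $\kappa_*(z,w)=1$ whenever $z\in D$ and $|z-w|>L\delta_D(z)$.
\item Let $z_0\in\ol D$ and $0<\rho<R'$, and suppose that
\begin{equation}\label{e:blind}
\delta_D(z_0+h)\le\rho\qquad\text{for all }h\in\bA\text{ with }|h|\le3R'.
\end{equation}
Let $\kappa$ be a coefficient that equals $\kappa_*$ on $(D\cap B(z_0,2R'))\times\Rd$. Then for $r>0$ and $x\in D$ with $|x-z_0|\le\rho$,
$$
\Pp_x\big(\delta_D(X_t)\ge r\text{ for some }t<\tau_{D\cap B(z_0,R')}\big)\le C\Big(\frac{\phi(\rho)}{\phi(r)}\Big)^2\Big(\frac r\rho\Big)^{2\beta}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the coefficient.} Take $\theta$ and $\ell$ from Lemma \ref{l:level}, and put $L=6/\theta^2$. Call a pair $(z,w)$ \emph{fast} if at least one of its points lies in $D$ and
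$$\delta_D(y)/L\le|z-w|\le L\delta_D(y)\qquad\text{for each }y\in\{z,w\}\cap D.$$
For a constant $K\ge2$, chosen in Step 3, define
$$
\kappa_*(z,w):=\begin{cases}K^{\,n-(\ell(z)\wedge\ell(w))}&\text{if }(z,w)\text{ is fast},\\1&\text{otherwise}.\end{cases}
$$
This is a coefficient with values in $[1,K^n]$, and (1) holds. In the rest of the proof, constants depend only on $d,\phi,\gamma_0,\beta$. In particular, they do not depend on $K$ or $\kappa$.

Let $x\in D$ and $\delta=\delta_D(x)$. Let $|z-x|<\theta\delta/2$ and $h\in\bA\cap B(h_x,\theta\delta/2)$. Then
\begin{equation}\label{e:good}
(z,z+h)\text{ is fast}\qquad\text{and}\qquad\ell(z+h)<\ell(x).
\end{equation}
Indeed, $|h|\in[\theta\delta/2,2\delta/\theta]$ and $\delta_D(z)\in[\delta/2,2\delta]$, and $\delta_D(z+h)\in[\theta\delta,3\delta/\theta]$ if $z+h\in D$. These vectors $h$ have $\nu$-measure at least $c/\phi(\delta)$.

\medskip
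\emph{Step 2: the level decreases with high probability.} Put $U=D\cap B(z_0,R')$. Fix $x\in U$ and set
$$\delta=\delta_D(x),\qquad B_x=B(x,\delta/(4L)),\qquad\tau=\tau_{B_x}.$$
By \eqref{e:blind}, $\delta\le2R'$, so $B_x\subset D\cap B(z_0,2R')$. A fast jump from a point of $B_x$ leaves $B_x$ and lands in $B(x,3L\delta)$.

For $z\in B_x$, let $g_-(z)$ be the rate of fast jumps from $z$ into $\{\ell<\ell(x)\}$, and let $g_+(z)$ be the rate of all other fast jumps from $z$. Let $j=\ell(x)\wedge\ell(z)$. We use \eqref{e:good} as it stands if $j=\ell(x)$, and with $z$ in place of $x$ otherwise. In both cases the jumps so obtained land in $\{\ell\le j-1\}$. On the other hand, the jumps counted by $g_+$ have coefficient at most $K^{n-j}$ and length at least $\delta/(2L)$. Thus
$$g_-(z)\ge\frac{cK^{n-j+1}}{\phi(\delta)}\ge\frac{cK}{\phi(\delta)},\qquad g_+(z)\le\frac{c'K^{n-j}}{\phi(\delta)}\le\frac{c''}K\,g_-(z).$$
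Let $G$ be the event that $X$ leaves $B_x$ by a fast jump from a point of $B_x$ into $\{\ell<\ell(x)\}$. By \eqref{e:LS}, $\E_x\int_0^\tau g_-(X_s)\,ds=\Pp_x(G)\le1$. Hence
\begin{equation}\label{e:short}
\E_x[\tau]\le\frac{c\,\phi(\delta)}K\qquad\text{and}\qquad\E_x\int_0^\tau g_+(X_s)\,ds\le\frac cK.
\end{equation}

Let $\cL_Z$ be the generator of $Z$. By \eqref{e:nu}, we can choose $\psi\in C_c^\infty(B_x)$ with $0\le\psi\le1$, $\psi(x)=1$ and $|\cL_Z\psi|\le c/\phi(\delta)$. For $z\in B_x$ put
$$k(z):=\int_\bA(\kappa_*(z,z+h)-1)\,\nu(dh),\qquad\text{so that}\quad0\le k\le g_-+g_+.$$
Since $\kappa=1$ on $B_x\times B_x$, we have $\cE(\psi,v)=\int_{B_x}(k\psi-\cL_Z\psi)v\,dz$ for all $v\in\cF$ vanishing outside $B_x$. So $\psi$ is in the domain of the $L^2$-generator of $P_t^{B_x}$, and
$$\psi-P_t^{B_x}\psi=\int_0^tP_s^{B_x}(k\psi-\cL_Z\psi)\,ds.$$
This holds almost everywhere, and then everywhere in $B_x$ by continuity. Evaluating at $x$ and letting $t\to\infty$ gives
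$$1=\E_x\int_0^\tau(k\psi-\cL_Z\psi)(X_s)\,ds\le\Pp_x(G)+\E_x\int_0^\tau g_+(X_s)\,ds+\frac{c\,\E_x[\tau]}{\phi(\delta)}.$$
By \eqref{e:short}, we conclude that
\begin{equation}\label{e:G}
\Pp_x(G^c)\le c/K.
\end{equation}

\medskip
\emph{Step 3: a Lyapunov function.} Let $\omega(s):=\phi(s)s^{-\beta}$ and $\omega(0):=0$. By {\bf(WS)}, $\omega(s)\le c(b)\omega(s')$ whenever $s\le bs'$. Put
$$\langle y\rangle:=|y-z_0|+\rho,\qquad W(y):=\omega(\delta_D(y))\,\omega(\langle y\rangle)\,\1_U(y).$$
By \eqref{e:blind}, $\delta_D(y)\le\langle y\rangle$. With $x$ as in Step 2, there is therefore $c_1\ge1$ such that
\begin{equation}\label{e:W1}
W(w)\le c_1W(x)\qquad\text{for }w\in B(x,3L\delta).
\end{equation}

Next let $z\in B_x$, and let $h\in\bA$ with $|h|\ge\delta$. There are three cases.
\begin{itemize}
\item If $|h|\le\langle x\rangle$, then $\delta_D(z+h)\le3|h|$ and $\langle z+h\rangle\le3\langle x\rangle$.
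\item If $\langle x\rangle<|h|\le3R'$, then $\delta_D(z+h)\le|z-z_0|+\rho\le2\langle x\rangle$ by \eqref{e:blind}, and $\langle z+h\rangle\le3|h|$.
\item If $|h|>3R'$, then $W(z+h)=0$.
\end{itemize}
In each case $W(z+h)\le c\,\omega(\langle x\rangle)\,\omega(|h|)$. Consequently,
\begin{equation}\label{e:W2}
\int_{|h|\ge\delta}W(z+h)\,\nu(dh)\le c\,\omega(\langle x\rangle)\int_\delta^\infty s^{-1-\beta}ds\le\frac{c\,W(x)}{\phi(\delta)}.
\end{equation}

Let $\wt W:=(2c_1)^\ell\,W$. On $G$, the inequality \eqref{e:W1} gives $\wt W(X_\tau)\le\wt W(x)/2$. A jump from $B_x$ to the complement of $B(x,3L\delta)$ is not fast, so its coefficient is $1$. By \eqref{e:LS} and \eqref{e:short}--\eqref{e:W2},
$$
\E_x[\wt W(X_\tau)]\le\frac12\wt W(x)+(2c_1)^nW(x)\Big(c_1\Pp_x(G^c)+\frac{c\,\E_x[\tau]}{\phi(\delta)}\Big)\le\Big(\frac12+\frac{c_2}K\Big)\wt W(x).
$$
We now fix $K=2\vee2c_2$. Then $\E_x[\wt W(X_{\tau_{B_x}})]\le\wt W(x)$ for all $x\in U$.

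\medskip
\emph{Step 4: conclusion.} Let $S_0=0$. If $y=X_{S_j}\in U$, let $S_{j+1}$ be the first time after $S_j$ at which $X$ leaves $B_y$. Otherwise let $S_{j+1}=S_j$. By Step 3, $\wt W(X_{S_j})$ is a nonnegative supermartingale.

We claim that $S_\infty:=\lim_jS_j\ge\tau_U$ almost surely. This is clear if the sequence stops or if $S_\infty=\infty$. In the remaining case, $X_{S_j}\to X_{S_\infty}$ by quasi-left continuity. Then $\delta_D(X_{S_j})\le4L|X_{S_{j+1}}-X_{S_j}|\to0$, so $X_{S_\infty}\notin D$.

Hence, if $\delta_D(X_t)\ge r$ for some $t<\tau_U$, then $S_j\le t<S_{j+1}$ for some $j$. For this $j$ we have $X_{S_j}\in U$ and $\langle X_{S_j}\rangle\ge\delta_D(X_{S_j})\ge r/2$. So $\wt W(X_{S_j})\ge c\,\omega(r)^2$. If $|x-z_0|\le\rho$, then $\wt W(x)\le c\,\omega(\rho)^2$. The maximal inequality for supermartingales now gives (2).
\end{proof}

\subsection{Necessity of $\bf(A)$}\label{ss:A}

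We use the sets $F_\gamma$ and the points $A_r(z)$ of Subsection \ref{ss:lower}, with $R=\diam(D)$. Near a point of $F_\gamma$, survival is cheaper than one long jump by a power of the ratio of scales. The summation over scales in the following proof goes back to \cite{Bo97}.

\begin{lemma}\label{l:growth}
Let $\gamma\in(0,1)$, $\gamma_1=\gamma/8$ and $\lambda=\gamma_1/8$. There are $\beta_0,c>0$, depending only on $d,\phi,\gamma$, with the following property. Let $w\in F_\gamma$, $r\le R$ and $\rho=\lambda^kr$ for an integer $k\ge1$. If $\kappa=1$ on $B(w,2r)\times\Rd$, then
$$
\Pp_y\big(\tau_{D\cap B(w,2r)}>\phi(r)\big)\ge c\,\frac{\phi(\rho)}{\phi(r)}\Big(\frac r\rho\Big)^{\beta_0}\qquad\text{for }y\in B(A_\rho(w),\gamma_1\rho/2).
$$
\end{lemma}

\begin{proof}
Let $U=D\cap B(w,2r)$. The parts of $X$ and $Z$ on $U$ have the same Dirichlet form, and hence the same kernel $p_U$. So we may assume that $X=Z$. Put
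$$r_j=\lambda^jr,\qquad B_j=B(A_{r_j}(w),\gamma_1r_j),\qquad B_j'=B(A_{r_j}(w),\gamma_1r_j/2).$$
By \eqref{e:Ar}, the balls $B_j$ are disjoint subsets of $U$, and $B_k\subset B(w,\gamma_1r_j/4)$ for $k>j$. By \eqref{e:LS}, \eqref{e:rate} and Lemma \ref{l:basic}(1),
$$\Pp_y(Z_{\tau_{B_k}}\in B_j')\ge c_1\phi(r_k)/\phi(r_j)\qquad\text{for }y\in B_k',\ j<k.$$

Let $u(y)=\Pp_y(\tau_U>\phi(r))$ and $a_j=\inf_{B_j'}u/\phi(r_j)$. Lemma \ref{l:basic}(3) gives $a_0\ge c/\phi(r)$. The strong Markov property gives $u(y)\ge\E_y[u(Z_{\tau_{B_k}})]$, and so $a_k\ge c_1\sum_{j<k}a_j$. By induction, $a_k\ge c_1(1+c_1)^{k-1}a_0$. Take $\beta_0=\log(1+c_1)/\log(1/\lambda)$.
\end{proof}

\begin{proposition}\label{p:prop}
Suppose that $p_D$ factorizes for every coefficient. Then for all $\gamma\in(0,1)$ and $\eta>0$ there is $\gamma'\in(0,1)$ with the following property. If $z\in\ol D$ and
\begin{equation}\label{e:sees}
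|\{s\in\bR:z+se_i\in F_\gamma\}|\ge20\eta\qquad\text{for some }i,
\end{equation}
then $z\in F_{\gamma'}$.
\end{proposition}

\begin{proof}
Take $\lambda$ and $\beta_0$ from Lemma \ref{l:growth}. Let $\beta=(\beta_0/3)\wedge(\la/2)$, and take $\kappa_*$ and $L$ from Proposition \ref{p:kill}. Cover $\ol D$ by finitely many balls of radius $\eta$. For each of them, let $O$ be the concentric ball of radius $2\eta$, and consider the coefficient equal to $\kappa_*$ on $O\times O$ and to $1$ elsewhere. We fix $T$ and constants such that \eqref{e:fact} and \eqref{e:hke} hold for all of these finitely many coefficients.

Let $z$ satisfy \eqref{e:sees}. We work with the coefficient that belongs to a covering ball containing $z$. Thus $B(z,\eta)\subset O\subset B(z,3\eta)$. Suppose that $z\notin F_{\gamma'}$. Then there is $r_0\le R$ such that $\delta_D(z+h)<\gamma'r_0$ for all $h\in\bA$ with $|h|\le r_0$. Put
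$$\rho=\gamma'r_0,\qquad r=m\rho,\qquad R'=Mr,\qquad t=\phi(\rho)+\phi(r),$$
where $m=\lambda^{-k}$ and $M\ge2$ will be chosen at the end. Given $m$ and $M$, we take $\gamma'$ so small that, for any $r_0\le R$,
$$3R'\le r_0,\qquad(3L+2)R'<\eta,\qquad t\le T.$$
The constants below do not depend on $z$, $r_0$, $m$, $M$ or $\gamma'$. By Lemma \ref{l:cork}, there are points $x$ and $x'$ with
$$|x-z|\le\rho,\quad\delta_D(x)\ge\gamma_*\rho,\qquad\qquad|x'-z|\le r,\quad\delta_D(x')\ge\gamma_*r.$$
We estimate $f(t,x)$ from above and from below.

\medskip
\emph{Upper bound.} Condition \eqref{e:blind} holds with $z_0=z$, and $\delta_D\le3R'$ on $B(z,2R')$. By Proposition \ref{p:kill}(1), our coefficient therefore equals $\kappa_*$ on $(D\cap B(z,2R'))\times\Rd$. Integrate \eqref{e:fact} over $y\in B(x',\gamma_*r/2)$ and use \eqref{e:flow}. This gives
$$f(t,x)\le c\,\Pp_x\big(\tau_D>t,\ \delta_D(X_t)\ge\gamma_*r/2\big).$$
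By Lemma \ref{l:basic}(1), $\Pp_x(\tau_{B(z,R')}\le t)\le cM^{-\la}$. So Proposition \ref{p:kill}(2) yields
\begin{equation}\label{e:f1}
f(t,x)\le c\Big(\frac{\phi(\rho)}{\phi(r)}\Big)^2m^{2\beta}+cM^{-\la}.
\end{equation}

\medskip
\emph{Lower bound.} The part of the set in \eqref{e:sees} where $|s|\ge5\eta$ has measure at least $10\eta$. Hence the line $z+\bR e_i$ contains points $w_1,\dots,w_N\in F_\gamma$, with $N\ge\eta/\rho$, that are at distance at least $5\eta$ from $z$ and at least $4\rho$ from one another. The balls $V_j:=B(A_\rho(w_j),\gamma_1\rho/2)\subset B(w_j,2\rho)$ are disjoint.

If $y\in V_j$, then every coordinate of $y-x$ except the $i$-th has modulus at most $3\rho$. By \eqref{e:fact}, \eqref{e:flow} and \eqref{e:far},
$$p_D(\phi(\rho),x,y)\ge c\,\rho^{1-d}\phi(\rho).$$
The ball $B(w_j,2r)$ misses $O$ and is at distance more than $\eta$ from $x$. So the Markov property at time $\phi(\rho)$ and Lemma \ref{l:growth} give
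$$
\Pp_x\big(\tau_D>t,\ |X_t-x|>\eta\big)\ge cN\rho^d\cdot\rho^{1-d}\phi(\rho)\cdot\frac{\phi(\rho)}{\phi(r)}\,m^{\beta_0}\ge c\,\frac{\phi(\rho)^2}{\phi(r)}\,m^{\beta_0}.
$$
By \eqref{e:fact}, \eqref{e:fup} and Lemma \ref{l:basic}(1), the left side is at most $cf(t,x)\Pp_x(|X_t-x|>\eta)\le cf(t,x)\phi(r)$. Therefore
\begin{equation}\label{e:f2}
f(t,x)\ge c\Big(\frac{\phi(\rho)}{\phi(r)}\Big)^2m^{\beta_0}.
\end{equation}

\medskip
Since $\phi(r)/\phi(\rho)\le C_0m^2$, the bounds \eqref{e:f1} and \eqref{e:f2} imply
$$m^{\beta_0}\le c_1m^{2\beta_0/3}+c_1m^4M^{-\la}.$$
This is false if we choose first $m$ and then $M$ large. With these choices and the corresponding $\gamma'$, we conclude that $z\in F_{\gamma'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Theorems \ref{t:upper} and \ref{t:lower} show that (c) implies (b), and clearly (b) implies (a). Assume (a). By part (1), $\bf(D_0)$ holds, and it remains to prove $\bf(A)$.

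Taking $h=0$ shows that $Q\subset F_{\gamma^{(d)}}$ for some $\gamma^{(d)}\in(0,1)$. Let $\eta=l/(40\,d\cdot d!)$. For $k=d,\dots,1$, let $\gamma^{(k-1)}$ be the constant $\gamma'$ that Proposition \ref{p:prop} gives for $\gamma^{(k)}$ and $\eta$. We claim that $F_{\gamma^{(0)}}=\ol D$.

Suppose that $x\in\ol D\setminus F_{\gamma^{(0)}}$. By $\bf(D_0)$, every $y\in Q$ is joined to $x$ by a staircase in $\ol D$, with some order $(i_1,\dots,i_d)$. Since $\xi_0\notin F_{\gamma^{(0)}}$ and $\xi_d\in F_{\gamma^{(d)}}$, there is $k$ such that
\begin{equation}\label{e:cross}
\xi_{k-1}\in\ol D\setminus F_{\gamma^{(k-1)}}\qquad\text{and}\qquad\xi_{k-1}+(y^{i_k}-x^{i_k})e_{i_k}\in F_{\gamma^{(k)}}.
\end{equation}
Fix the order and $k$. The point $\xi_{k-1}$ does not depend on $y^{i_k}$. By Proposition \ref{p:prop} and Fubini's theorem, the set of $y\in Q$ satisfying \eqref{e:cross} has measure at most $20\eta\,l^{d-1}$. Summing over all orders and all $k$ gives
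$$l^d\le d!\cdot d\cdot20\eta\,l^{d-1}=l^d/2,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ex}]
(1) At each boundary point, one of the vectors $\pm e_i$ has inner product at least $d^{-1/2}$ with the inward unit normal. Since the normal is uniformly continuous, $\bf(A)$ holds. Now use Theorems \ref{t:upper}, \ref{t:lower} and \ref{t:main}(1).

(2) Bounded convex open sets satisfy $\bf(E)$, and $\bf(A)$ implies that $z+\bA$ meets $D$. Conversely, suppose that $z+\bA$ meets $D$ for every $z\in\partial D$. Then the continuous function $z\mapsto\max_{h\in\bA}\delta_D(z+h)$ is at least some $c>0$ on $\ol D$. A maximizer $h$ satisfies $|h|\le R:=\diam(D)$. Since $\delta_D$ is concave on $\ol D$, we get $\delta_D(z+rh/R)\ge cr/R$ for $r\le R$. This is $\bf(A)$, and Theorem \ref{t:main}(2) applies.

(3) To go from $x$ to $y$, change first the coordinates with $|y^i|\le|x^i|$, and then the others. This proves $\bf(D_0)$. If $p<\infty$, replacing a nonzero coordinate of $z\in\partial D$ by $0$ gives a point of $D$. If $p=\infty$ and $z=(1,\dots,1)$, then $z+\bA$ misses $D$. So the statements about all coefficients follow from (2). Finally, for $\kappa\equiv1$ the Dirichlet heat kernel of the cube is a product of $d$ one-dimensional kernels of $(-1,1)$. Each of them factorizes, by Theorems \ref{t:upper} and \ref{t:lower} with $d=1$.
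\end{proof}

\section{Large time and Green function estimates}\label{s:green}

Both parts of Theorem \ref{t:green} follow from Theorems \ref{t:upper} and \ref{t:lower}. In this section, constants may depend on $D$, $T$ and $\kappa$.

\begin{proof}[Proof of Theorem \ref{t:green}]
(1) Let $g(x)=\E_x[\tau_D]$. Lemma \ref{l:Psi} with $r=2\diam(D)$ gives $g\asymp\Psi(T,\cdot)$. Hence $p_D(T,x,y)\asymp g(x)g(y)$ on $D\times D$. In particular, $P_T^D$ is a Hilbert--Schmidt operator with a positive kernel, so $\lambda^D$ has a nonnegative eigenfunction $\varphi$. We take its continuous version, for which $\varphi=e^{\lambda^DT}P_T^D\varphi\asymp g$. For $t\ge T$,
$$
p_D(t,x,y)=P^D_{t-T}\big(p_D(T,\cdot,y)\big)(x)\asymp\varphi(y)\,P^D_{t-T}\varphi(x)\asymp e^{-\lambda^Dt}g(x)g(y).
$$

(2) Let $t_0=\phi(|x-y|)\le\phi(\diam(D))$. By Theorems \ref{t:upper} and \ref{t:lower}, $\int_0^{t_0}p_D(t,x,y)\,dt$ is comparable to the stated integral. Since $d>\ua$, Theorem \ref{t:upper} and {\bf(WS)} give
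$$
\int_{t_0}^\infty p_D(t,x,y)\,dt\le c\,\Psi(t_0,x)\Psi(t_0,y)\int_{t_0}^\infty\frac{dt}{\phi^{-1}(t)^d}\le c\,\Psi(t_0,x)\Psi(t_0,y)\frac{t_0}{|x-y|^d}.
$$
For $t\in[t_0/2,t_0]$ we have $q(t,y-x)\asymp|x-y|^{-d}$. So the right side is at most a constant times the part of the stated integral over $[t_0/2,t_0]$.
\end{proof}

\end{document}
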